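\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\T}{^{\sf T}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\row}{row}

\title{Basis Exchange and the Duality of KV-Trellises}
\author{Claude}
\date{Autonomous unpublished manuscript}

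\begin{document}
\maketitle

\noindent{\bf Abstract:}
Gluesing-Luerssen/Weaver (2011) proved that every characteristic matrix of a linear
code can be matched with a characteristic matrix of the dual code in such a way that
complementary row selections yield mutually dual tail-biting trellises.
This paper gives a short proof of their theorem, starting from the definitions.
At each time, the characteristic generators that are in the zero state form a basis of
the code, and one step along the time axis exchanges one vector of this basis.
The linear relations behind these exchanges are the columns of the dual matrix.
The formula for the change of coordinates then yields the dual spans, the rank
condition, and the duality of the trellises, both in the local sense and in the BCJR sense.

\section{Introduction}\label{S-Intro}

A linear block code has, in general, many minimal tail-biting trellises.
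Koetter/Vardy~\cite{KV03} brought order into this situation by means of characteristic
matrices. For a code~$\cC$ of length~$n$ and dimension~$k$, such a matrix consists
of~$n$ codewords, each equipped with a span. Any~$k$ linearly independent rows define
a product trellis, called a KV-trellis, and all minimal trellises are of this form;
see~\cite[Sec.~V]{KV03} and~\cite{GW11a}.
Koetter/Vardy also showed that reversing the spans produces the characteristic spans
of~$\cC^\perp$, and they conjectured a correspondence between the KV-trellises of the
two codes. The conjecture depends on the choice of the matrices, and it fails for the
choice originally proposed~\cite{GW11a}.
Gluesing-Luerssen/Weaver~\cite[Thm.~4.3]{GW11b} settled the matter by showing that
every characteristic matrix~$X$ of~$\cC$ has a partner~$Y$ for which complementary row
selections have full rank simultaneously and then give dual trellises.
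For later uses of this theorem see~\cite{CB14,GF12}.

The proof in~\cite{GW11b} finds~$Y$ row by row, in the duals of~$n$ auxiliary
BCJR-trellises. It relies on the reversal of the spans, on the isomorphism between the
product and BCJR forms of a KV-trellis, and on a theorem about the intersection of the
BCJR state spaces.
A second proof, and the work closest to ours, is due to Duursma~\cite{Du15}.
He describes characteristic matrices through minimal span forms for a code of doubled
length, splits~$X$ and~$Y$ into triangular parts, expresses their duality as an
identity of $2n\times2n$ block matrices, and compares the associated BCJR label codes;
see the overview in~\cite[Sec.~1]{Du15}.
He discovered that~$X$ and~$Y$ are in duality exactly if their column spaces are
orthogonal. The use of the columns of~$Y$ as BCJR labels, with state matrices that
change by rank one and are related by transposition to those of the dual, also appears
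there.

Our contribution is a more direct derivation. Let $\pi_j(c)$ be the coordinate vector
of $c\in\cC$ with respect to the~$k$ rows of~$X$ whose spans avoid the time~$j$.
The bases at times~$j$ and $j+1$ have $k-1$ vectors in common, and these vanish at
position~$j$. Therefore
\[
   \pi_{j+1}(c)=\pi_j(c)+c_jY_j
\]
for some vector~$Y_j$ not depending on~$c$, and we take~$Y_j\T$ as the $j$-th column
of~$Y$. Summing over~$j$ shows that the rows of~$Y$ are dual codewords.
Multiplying by a message vector of the dual trellis turns the same identity into the
equation that defines the local dual.
The argument, given in Section~\ref{S-Exchange}, needs no BCJR-trellises, no unwrapping
of the time axis, and no result about trellises. In particular, the reversal of the
spans is obtained along the way. In Section~\ref{S-BCJR} we read off the BCJR version
of the duality and check that~$Y$ is the matrix of~\cite{GW11b} up to scaling of its rows.

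The tools are classical. The displayed identity is a pivot step as in the simplex
method, and the rank argument is the usual duality of represented
matroids~\cite[Sec.~2.2]{Ox11}. The bases attached to the cyclic shifts of~$\cC$ go
back to~\cite[Sec.~V]{KV03}. Cyclic sequences of single exchanges are familiar from
Postnikov's Grassmann necklaces~\cite{Po06}, and a dual array built from the
coefficients of linear relations occurs in the combinatorial Gale transform of
friezes~\cite{MOST13}; see also~\cite{DM22}.

\medskip

We end this section with some notation.
Let~$\F$ be a field and $\cI=\{0,\ldots,n-1\}$, with arithmetic modulo~$n$.
Vectors are rows, and $e_0,\ldots,e_{n-1}$ is the standard basis of~$\F^n$.
A matrix~$M$ has row space $\im M$, left kernel $\ker M$, rows $\row(M,l)$, and
columns~$M_j\T$. For $J\subseteq\cI$, let $\F^J\subseteq\F^n$ be the space of vectors
vanishing outside~$J$, and let $\alpha|_J\in\F^J$ arise from $\alpha\in\F^n$ by setting
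the entries outside~$J$ to zero.
As in~\cite{GW11b}, the code $\cC\subseteq\F^n$ has dimension~$k$, and both~$\cC$
and~$\cC^\perp$ have full support, that is, neither of them vanishes identically at any
position.

A linear {\sl tail-biting trellis\/} is given by finite-dimensional {\sl state
spaces\/}~$V_j$ and linear {\sl transition spaces\/}
$E_j\subseteq V_j\times\F\times V_{j+1}$, $j\in\cI$.
A triple $(v,a,v')\in E_j$ is an edge from~$v$ to~$v'$ with label~$a$, and the trellis
represents the code formed by the label sequences of its closed paths of length~$n$
starting in~$V_0$. An {\sl isomorphism\/} of trellises is a family of linear
isomorphisms of the state spaces that maps the edges onto the edges, preserving labels.

\section{KV-Trellises and the Local Dual}\label{S-Prelim}

In this section we collect the definitions, which agree with those
of~\cite{GW11b}, and record one observation about echelon forms.

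For $a,b\in\cI$ let $[a,b]=\{a,a+1,\ldots,b\}$ be the cyclic interval from~$a$ to~$b$,
and put $(a,b]=[a,b]\setminus\{a\}$. If $a\neq b$, then $(a,b]$ and $(b,a]$ are
complementary. We call $(a,b]$ a {\sl span\/} of $c\in\F^n$ if $c_a$ and~$c_b$ are
nonzero and~$c$ vanishes outside $[a,b]$.

\begin{defi}\label{D-Char}
Let $X=(x_{lj})\in\F^{n\times n}$ have rows $x_l$, $l\in\cI$, and let
$\cT=[(a_l,b_l],\,l\in\cI]$. Then $(X,\cT)$ is a {\sl characteristic pair\/} of~$\cC$,
and~$X$ a {\sl characteristic matrix}, if
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $\im X=\cC$;
\item[(ii)] $x_l$ has span $(a_l,b_l]$ for each~$l$;
\item[(iii)] the~$a_l$ are pairwise distinct, and so are the~$b_l$;
\item[(iv)] each of the sets $\cA_j:=\{l\mid j\in(a_l,b_l]\}$, $j\in\cI$, has $n-k$ elements.
\end{enumerate}
\end{defi}

\begin{defi}\label{D-KV}
In this situation, let $\cK\subseteq\cI$, and let~$\tilde X$ and~$\cS$ consist of the
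rows and spans with index in~$\cK$. The {\sl product trellis\/} $T_{\tilde X,\cS}$ is
given by
\[
  V_j=\F^{\cK\cap\cA_j},\qquad
  E_j=\big\{(\alpha|_{\cA_j},\ \alpha X_j\T,\ \alpha|_{\cA_{j+1}})\ \big|\ \alpha\in\F^{\cK}\big\}.
\]
It is a {\sl KV-trellis\/} if $|\cK|=\rk\tilde X=k$.
\end{defi}

The following dualization is due to Forney~\cite{Fo01}.

\begin{defi}\label{D-Local}
Let~$T$ be a trellis with spaces $V_j,\,E_j$, and choose spaces~$\hat V_j$ with
non-degenerate bilinear forms $\inner{\,\cdot\,,\,\cdot\,}_j$ on $V_j\times\hat V_j$.
The {\sl local dual\/}~$T^\circ$ has state spaces~$\hat V_j$ and transition spaces
\[
  E_j^\circ=\big\{(w,b,w')\in\hat V_j\times\F\times\hat V_{j+1}\ \big|\
  \inner{v,w}_j+ab-\inner{v',w'}_{j+1}=0\text{ for all }(v,a,v')\in E_j\big\}.
\]
\end{defi}

Since~$E_j^\circ$ is the orthogonal space of~$E_j$ under a non-degenerate form, we have
\begin{equation}\label{e-dim}
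   \dim E_j+\dim E_j^\circ=\dim V_j+\dim V_{j+1}+1,
\end{equation}
and~$T$ is in turn the local dual of~$T^\circ$. Another choice of forms only
reparametrizes the dual states and thus gives an isomorphic trellis.

\begin{lemma}\label{L-Echelon}
Vectors whose spans have distinct starting points and all avoid some $j\in\cI$ are
linearly independent.
\end{lemma}
\begin{proof}
List the positions in the order $j,j+1,\ldots,j-1$. A vector with span
$(a,b]\not\ni j$ then has its first nonzero entry at~$a$ and its last one at~$b$.
Hence the given vectors can be arranged in echelon form.
\end{proof}

In particular, for each~$j$ the~$k$ rows~$x_l$ with $l\notin\cA_j$ form a basis of~$\cC$.

\begin{rem}\label{R-Unique}
One speaks of {\sl the\/} characteristic span list of a code because~$\cT$ is unique up
to ordering~\cite{KV03}. For completeness, here is the reason. Expand a codeword~$c$
with span $(j,b]$ in the basis just found, listing the positions from~$j$ on.
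The row~$x_q$ with $a_q=j$ must occur, since no other basis vector is nonzero at~$j$.
As the ending points are distinct, $c$ ends no earlier than~$x_q$.
Thus $(j,b_q]$ is the shortest span of a codeword starting at~$j$.
\end{rem}

\section{The Dual Characteristic Matrix}\label{S-Exchange}

We now prove the theorem of Gluesing-Luerssen/Weaver.

\begin{theo}[{\cite[Thm.~4.3]{GW11b}}]\label{T-Main}
Let $(X,\cT)$ be a characteristic pair of~$\cC$, where $\cT=[(a_l,b_l],\,l\in\cI]$.
Then~$\cC^\perp$ has a characteristic pair $(Y,\hat\cT)$ with
$\hat\cT=[(b_l,a_l],\,l\in\cI]$ and the following property.
Let $\cK\subseteq\cI$ be any set of size~$k$ and $\hat\cK=\cI\setminus\cK$.
Let $(\tilde X,\cS)$ be the rows and spans of $(X,\cT)$ indexed by~$\cK$, and
$(\tilde Y,\hat\cS)$ those of $(Y,\hat\cT)$ indexed by~$\hat\cK$. Then
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(1)] $\rk\tilde X=k$ if and only if $\rk\tilde Y=n-k$;
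\item[(2)] if $\rk\tilde X=k$, then the KV-trellises $T_{\tilde X,\cS}$ and
           $T_{\tilde Y,\hat\cS}$ are local duals of each other.
\end{enumerate}
\end{theo}

The pairs $(\tilde X,\tilde Y)$ are the {\sl dual selections\/} of~\cite{GW11b}.
We will define~$Y$ in Lemma~\ref{L-Exchange}, show in Proposition~\ref{P-Char} that it
is a characteristic matrix, and then prove~(1) and~(2).

\begin{notation}\label{N-Bases}
Sort the rows of~$X$ so that $b_l=l$. We have $a_l\neq l$, for otherwise~$x_l$ would
have weight one and~$\cC^\perp$ would vanish at~$l$. Hence the sets
\[
   \cA_j=\{l\mid j\in(a_l,l]\}\quad\text{and}\quad \cB_j:=\{l\mid j\in(l,a_l]\}
\]
are complementary, and $|\cB_j|=k$. In the step from~$j$ to $j+1$, the index~$l$ enters
the second set exactly if $j=l$, and leaves it exactly if $j=a_l$. Thus
\begin{equation}\label{e-step}
   \cB_{j+1}\setminus\cB_j=\{j\}=\cA_j\setminus\cA_{j+1}.
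\end{equation}
By Lemma~\ref{L-Echelon} the rows~$x_l$, $l\in\cB_j$, form a basis of~$\cC$.
For $c\in\cC$ let $\pi_j(c)$ be its coordinate vector, that is, the unique vector with
\[
    \pi_j(c)\in\F^{\cB_j}\quad\text{and}\quad \pi_j(c)X=c.
\]
\end{notation}

\begin{lemma}\label{L-Exchange}
Let $Y\in\F^{n\times n}$ be the matrix with columns~$Y_j\T$, where
$Y_j:=x_{jj}^{-1}\big(e_j-\pi_j(x_j)\big)$. Then
\begin{equation}\label{e-exchange}
   \pi_{j+1}(c)=\pi_j(c)+c_jY_j\quad\text{for all }c\in\cC\text{ and }j\in\cI.
\end{equation}
\end{lemma}
\begin{proof}
By linearity it suffices to consider $c=x_l$ with $l\in\cB_{j+1}$, so that the left-hand
side is~$e_l$. For $l=j$ the identity is the definition of~$Y_j$.
For $l\neq j$ we have $l\in\cB_j$ by~\eqref{e-step}, hence $\pi_j(x_l)=e_l$.
Moreover $j\notin(a_l,l]$, and $j\neq a_l$ because~$l$ does not leave. Thus $x_{lj}=0$.
\end{proof}

\begin{prop}\label{P-Char}
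$(Y,\hat\cT)$ is a characteristic pair of~$\cC^\perp$, and $\im Y\T=\ker X$.
\end{prop}
\begin{proof}
Write $Y=(y_{mj})$, with rows~$y_m$. Summing~\eqref{e-exchange} over all $j\in\cI$ gives
$\sum_jc_jY_j=0$ for all $c\in\cC$. Hence $\im Y\subseteq\cC^\perp$.

By definition, $y_{mj}=0$ unless $m\in\cB_j\cup\{j\}$, that is, unless $j\in[m,a_m]$.
Also $y_{mm}=x_{mm}^{-1}\neq0$. For $j=a_m$ we have $m\in\cB_j\setminus\cB_{j+1}$, so the
$m$-th entry of~\eqref{e-exchange} for $c=x_m$ reads $0=1+x_{mj}y_{mj}$.
Thus $y_{m,a_m}\neq0$, and~$y_m$ has span $(m,a_m]$.

These spans have distinct starting points and distinct ending points, and each~$j$ lies
in exactly $|\cB_j|=k=n-\dim\cC^\perp$ of them. The $n-k$ rows whose spans avoid~$0$ are
independent by Lemma~\ref{L-Echelon}, whence $\im Y=\cC^\perp$.
This verifies Definition~\ref{D-Char}.
Finally, $Y_jX=x_{jj}^{-1}(x_j-x_j)=0$. So $\im Y\T\subseteq\ker X$, and both spaces have
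dimension $n-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
(1) The columns of~$Y$ span $\ker X$. Therefore the column space of~$\tilde Y$ is the
projection of $\ker X$ onto the coordinates in~$\hat\cK$. The kernel of this projection
is $\ker X\cap\F^{\cK}\cong\ker\tilde X$. Hence
$\rk\tilde Y=(n-k)-(k-\rk\tilde X)$, which proves~(1).

(2) Let $\rk\tilde X=k$. The trellis $T_{\tilde X,\cS}$ has the spaces $V_j,\,E_j$ of
Definition~\ref{D-KV}, while $T_{\tilde Y,\hat\cS}$ has
\[
  \hat V_j=\F^{\hat\cK\cap\cB_j},\qquad
  \hat E_j=\big\{(\beta|_{\cB_j},\ \beta Y_j\T,\ \beta|_{\cB_{j+1}})\ \big|\ \beta\in\F^{\hat\cK}\big\}.
\]
Since $|\cK|=|\cB_j|$, the spaces $V_j=\F^{\cK\setminus\cB_j}$ and
$\hat V_j=\F^{\cB_j\setminus\cK}$ have the same dimension~$s_j$. Define
\begin{equation}\label{e-form}
    \inner{v,w}_j:=\pi_j(vX)\,w\T\quad\text{for }v\in V_j,\ w\in\hat V_j.
\end{equation}

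{\sl The form is non-degenerate.}
If~$v$ is orthogonal to all of~$\hat V_j$, then $\pi_j(vX)\in\F^{\cK\cap\cB_j}$.
So $v-\pi_j(vX)$ lies in $\ker X\cap\F^\cK=\{0\}$.
As~$v$ and $\pi_j(vX)$ have disjoint supports, $v=0$.

{\sl The edges are orthogonal.}
Let $\alpha\in\F^\cK$, $\beta\in\F^{\hat\cK}$, and $c=\alpha X$. We have
$\pi_j(c)=\pi_j(\alpha|_{\cA_j}X)+\alpha|_{\cB_j}$. The first summand is supported
on~$\cB_j$, and the support of the second is disjoint from that of~$\beta$. Thus
$\pi_j(c)\beta\T=\inner{\alpha|_{\cA_j},\beta|_{\cB_j}}_j$ for all~$j$.
Multiplying~\eqref{e-exchange} by~$\beta\T$ now gives
\[
  \inner{\alpha|_{\cA_j},\beta|_{\cB_j}}_j+(\alpha X_j\T)(\beta Y_j\T)
  -\inner{\alpha|_{\cA_{j+1}},\beta|_{\cB_{j+1}}}_{j+1}=0.
\]
This says that $\hat E_j\subseteq E_j^\circ$.

{\sl The dimensions agree.}
By~\eqref{e-step}, the two states of an edge in~$E_j$ determine~$\alpha$ on the disjoint
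union $\cA_{j+1}\cup\{j\}$, and those of an edge in~$\hat E_j$ determine~$\beta$ on the
disjoint union $\cB_j\cup\{j\}$. Hence
\[
   \dim E_j\geq s_{j+1}+|\cK\cap\{j\}|,\qquad \dim\hat E_j\geq s_j+|\hat\cK\cap\{j\}|.
\]
The right-hand sides add up to $s_j+s_{j+1}+1$, and~\eqref{e-dim} forces
$\hat E_j=E_j^\circ$.
\end{proof}

\begin{exa}\label{E-Ternary}
Take the ternary code of~\cite[Ex.~2.10(c)]{GW11b}. Sorted as in
Notation~\ref{N-Bases}, its generators are
$x_0=(2100)$, $x_1=(1200)$, $x_2=(1211)$, $x_3=(0011)$, with spans
$(1,0]$, $(0,1]$, $(3,2]$, $(2,3]$.
Then $\cB_0=\cB_2=\{1,3\}$, $\cB_1=\{0,3\}$, and $\cB_3=\{1,2\}$. The four exchanges are
\[
   x_0=2x_1,\qquad x_1=2x_0,\qquad x_2=x_1+x_3,\qquad x_3=2x_1+x_2.
\]
Writing the $j$-th relation, divided by~$x_{jj}$, into the $j$-th column, we obtain
\[
  Y=\begin{pmatrix}2&2&0&0\\2&2&2&1\\0&0&1&2\\0&0&2&1\end{pmatrix},\qquad
  \hat\cT=\big[(0,1],\,(1,0],\,(2,3],\,(3,2]\big].
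\]
Up to order and scaling of the rows, this is the dual matrix found
in~\cite[Ex.~4.10]{GW11b}.
\end{exa}

\section{The BCJR-Dual}\label{S-BCJR}

Theorem~\ref{T-Main} is now proved. In~\cite{GW11b} its part~(2) may also be read in
terms of a second dualization, due to Nori/Shankar~\cite{NS06}.
We show that this version follows from the same identity.

Let $G=(g_{lj})$ and~$H$ be a generator and a parity check matrix of~$\cC$, both of full
row rank. For $D\in\F^{k\times(n-k)}$ put
\begin{equation}\label{e-BCJR}
    N_0=D,\qquad N_{j+1}=N_j+G_j\T H_j .
\end{equation}
Then $N_n=N_0$ because $GH\T=0$. The trellis $T_{(G,H,D)}$ has state spaces $\im N_j$
and transition spaces $\im(N_j,G_j\T,N_{j+1})$. Its {\sl BCJR-dual\/} is
$T_{(G,H,D)}^\perp:=T_{(H,G,D\T)}$, whose state matrices are the~$N_j\T$.
If~$\cS$ is a span list for~$G$ with starting points~$a_l$, the {\sl BCJR-trellis\/}
$T_{(G,H,\cS)}$ is obtained by choosing $\row(D,l)=\sum_{j=a_l}^{n-1}g_{lj}H_j$.
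Equivalently, $D$ is chosen so that $\row(N_{a_l},l)=0$ for all~$l$.

\begin{theo}[{cf.~\cite[Thms.~2.12, 3.5, 4.12]{GW11b}}]\label{T-BCJR}
Let~$Y$ be as in Lemma~\ref{L-Exchange} and let $(\tilde X,\tilde Y)$ be a dual selection
with $\rk\tilde X=k$. Then, for every full row rank parity check matrix~$H$ of~$\cC$,
\[
   T_{(\tilde X,H,\cS)}\cong T_{\tilde X,\cS}\qquad\text{and}\qquad
   T_{(\tilde X,H,\cS)}^\perp=T_{(\tilde Y,\tilde X,\hat\cS)}\cong T_{\tilde Y,\hat\cS}.
\]
In particular, the BCJR-dual and the local dual of a KV-trellis are isomorphic.
\end{theo}
\begin{proof}
First let $H=\tilde Y$, which is a parity check matrix by Theorem~\ref{T-Main}(1). Put
\[
    N_j:=\big(\pi_j(x_l)_m\big)_{l\in\cK,\,m\in\hat\cK}.
\]
By~\eqref{e-exchange} these matrices satisfy~\eqref{e-BCJR} for $G=\tilde X$.
Row~$l$ of~$N_j$ vanishes if $l\in\cB_j$, since then $\pi_j(x_l)=e_l$, and column~$m$
vanishes if $m\in\cA_j$. As $l\in\cB_{a_l}$ and $m\in\cA_m$, the~$N_j$ are the state
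matrices of $T_{(\tilde X,\tilde Y,\cS)}$ and the~$N_j\T$ are those of
$T_{(\tilde Y,\tilde X,\hat\cS)}$. This is the asserted equality.

What remains of~$N_j$ after deleting these zero rows and columns is the matrix of the
form~\eqref{e-form}, and hence invertible. Therefore
$\alpha|_{\cA_j}\mapsto\alpha N_j$ and $\beta|_{\cB_j}\mapsto\beta N_j\T$, where~$\alpha$
and~$\beta$ are regarded as indexed by~$\cK$ and~$\hat\cK$, are well-defined
isomorphisms $V_j\to\im N_j$ and $\hat V_j\to\im N_j\T$.
They carry $E_j$ and~$\hat E_j$ onto the transition spaces of the two BCJR-trellises.

In general, $H=U\tilde Y$ with~$U$ invertible, and~$N_j$ is replaced by $N_jU\T$.
This gives an isomorphic trellis. It also gives the same BCJR-dual, because
$U(N_j\T,\tilde Y_j\T,N_{j+1}\T)$ and $(N_j\T,\tilde Y_j\T,N_{j+1}\T)$ have the same row
space.
\end{proof}

We conclude by comparing our matrix with the one constructed in~\cite{GW11b}.

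\begin{rem}\label{R-Same}
Let~$Q_j$ be the state matrices obtained by applying the BCJR-construction to all~$n$
rows of~$X$. In~\cite[Prop.~4.6]{GW11b}, the $m$-th dual generator is defined as $v_mH$,
where~$v_m$ is the unique vector with $\row(Q_{m+1},l)v_m\T=x_{lm}$ for all $l\neq m$.
Write $y_m=vH$ and fix $l\neq m$. The two sequences $\row(Q_j,l)v\T$ and $\pi_j(x_l)_m$
both vanish at $j=a_l$, and both increase by $x_{lj}y_{mj}$ from~$j$ to $j+1$.
Hence they coincide. The second one vanishes at $j=m$, so their value at $j=m+1$ is
$x_{lm}y_{mm}=x_{lm}/x_{mm}$. It follows that $v_mH=x_{mm}y_m$.
Scaling rows affects neither the ranks nor the isomorphism classes of the trellises, and
so we have also recovered the explicit form~\cite[Thm.~4.8]{GW11b} of the theorem.
\end{rem}

\end{document}
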